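\documentclass[11pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\cG{{\mathcal G}}
\def\cH{{\mathcal H}}
\def\cJ{{\mathcal J}}
\def\cL{{\mathcal L}}
\def\cM{{\mathcal M}}
\def\cP{{\mathcal P}}
\def\a{\alpha}
\def\b{\beta}
\def\d{\delta}
\def\e{\varepsilon}
\def\k{\kappa}
\def\l{\lambda}
\def\L{\Lambda}
\def\r{\rho}
\def\s{\sigma}
\def\8{\infty}
\def\sm{\setminus}
\def\one{\mathbf 1}
\DeclareMathOperator{\dist}{dist}

\title[Kernels of small mean oscillation]{Regularity for non local parabolic equations with kernels of small mean oscillation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

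\begin{abstract}
We prove interior $C^{1,\a}$ estimates for fully non linear parabolic equations of order $\s\in(1,2)$ whose operator is close to a translation invariant one only in the mean. At every scale we allow an exceptional set of small parabolic Hausdorff content of dimension $\s+n(\s-1)$, where nothing but ellipticity is assumed. No larger dimension works for all ellipticity constants. For linear equations every dimension below $n+\s$ is admissible. The dimension $n+\s$, which corresponds to Lebesgue measure, is not: there is no Lipschitz estimate for kernels of vanishing mean oscillation.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this work is the interior regularity of viscosity solutions to
\begin{align}\label{eq}
u_t-Iu=f\quad\text{in }B_1\times(-1,0],
\end{align}
with $f$ bounded. The model for $I$ is
\begin{align}\label{model}
Iu(x,t)=\inf_i\sup_j\,(2-\s)\int_{\R^n}\frac{u(x+y,t)+u(x-y,t)-2u(x,t)}{|y|^{n+\s}}\,a_{ij}(x,t,y)\,dy,
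\end{align}
where $\s\in(1,2)$ and $\L^{-1}\le a_{ij}\le\L$. We ask in what sense $I$ has to be close to a translation invariant operator for the gradient of $u$ to be H\"older continuous.

L. Caffarelli and L. Silvestre \cite{CS2} proved the first estimates of this kind, for elliptic equations. H. Chang Lara and G. D\'avila \cite[Theorem 6.1]{CD2} treated \eqref{eq}, assuming that $I$ does not depend on time, that the exterior data are Lipschitz in time and that the initial data are regular. Y.-C. Kim and K.-A. Lee \cite{KL} obtained related estimates. Later D. Kriventsov \cite{Kr} and J. Serra \cite{Se} removed the smoothness of the kernels in $y$, and X. Fern\'andez-Real and X. Ros-Oton \cite{FR} covered linear elliptic equations with singular kernels. In each of these works the operator is translation invariant, or close to such an operator at \emph{every} point.

For second order equations much less is needed. By the theorems of L. Caffarelli \cite{Ca} and L. Wang \cite{W}, closeness in the mean with respect to Lebesgue measure is enough; see N. Krylov \cite{Kry} for Isaacs equations with VMO coefficients. These results rest on the Aleksandrov--Bakelman--Pucci (ABP) estimate. Non local versions of it exist for special kernels \cite{GS}, but Y. Jiang and L. Xu \cite{JX} recently showed that there is none with an $L^p$ norm for general kernels as in \eqref{model}. See also J. Ryu \cite{R} for Sobolev estimates and counterexamples in the linear case. To our knowledge it was not known whether the $C^{1,\a}$ estimate itself survives under closeness in the mean, or what should replace Lebesgue measure if it does not.

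We answer both questions. Let $\cH^d$ be the parabolic Hausdorff content of dimension $d$, so that $\cH^{n+\s}$ is comparable to Lebesgue measure. Suppose that in each cylinder of radius $r$ the operator is within $\eta$ of some operator independent of $x$, except on a set $E$ with $\cH^d(E)\le\eta r^d$. This hypothesis gets weaker as $d$ grows. Put
\[
d_*=\s+n(\s-1).
\]
The main result (Theorem \ref{main}) gives the $C^{1,\a}$ estimate for $d=d_*$, with the same range of $\a$ as in \cite{CD2}. It needs neither invariance in time nor regularity of the data. The constants stay bounded as $\s\to2$, and in that limit $d_*\to n+2$, which is the dimension in the second order theory. For linear equations we prove an a priori estimate for every $d<n+\s$ (Theorem \ref{mainlin}).

Both ranges are optimal (Theorem \ref{counter}). For each $d>d_*$ there are ellipticity constants for which not even a Lipschitz estimate holds, however small $\eta$ is. For $d=n+\s$ this already happens for linear equations. Thus the non local version of the VMO theorem is false. We do not determine the critical dimension for non linear equations with a fixed $\L$.

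The statement in \cite{CD2} also includes H\"older continuity of $u_t$. With merely bounded right hand sides this cannot hold, as $u=|t+1/4|$ shows, and we do not address it. For H\"older data see \cite{CK}.

Section \ref{SP} fixes the notation and lists the results that we quote. Section \ref{SMP} shows that the exceptional sets have little effect in the maximum principle. In the non linear case we adapt the contact set argument of \cite{CS1,CD1} and \cite{T}. In the linear case we bound the dimension of the Green measure by induction on scales. Section \ref{SS} contains a stability lemma. In Section \ref{SC} we prove the estimates, by the iteration of \cite{Ca,CS2}, and apply them to Sobolev coefficients. The counterexamples are built in Section \ref{SX}.

\section{Preliminaries}\label{SP}

We fix $1<\s_0\le\s<2$ and $\L\ge1$. A constant is universal if it depends only on $n$, $\L$ and $\s_0$. For $z=(x,t)$ let $|z|=\max(|x|,|t|^{1/\s})$. This defines a distance, to which all H\"older norms in space-time refer. Its open balls are denoted by $D_r(z)$, and $Q_r(z)=B_r(x)\times(t-r^\s,t]$.

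\subsection{Operators and viscosity solutions}

Let $d\nu=(2-\s)|y|^{-n-\s}dy$, and let $X$ be the space of even functions in $L^1(\nu)$, with norm $\|\cdot\|$. The extremal operators are
\[
\cM^+\phi=\L\|\phi^+\|-\L^{-1}\|\phi^-\|,\qquad \cM^-\phi=-\cM^+(-\phi).
\]
An \emph{operator} is a function $I(\phi,z)$ of $\phi\in X$ and of the point $z$, such that
\[
I(0,z)=0,\qquad \cM^-(\phi-\psi)\le I(\phi,z)-I(\psi,z)\le\cM^+(\phi-\psi).
\]
This is ellipticity with respect to the class $\cL_0$ of \cite{CS1}. No continuity in $z$ is assumed. We write
\[
\d u(z)(y)=\d u(z;y)=u(x+y,t)+u(x-y,t)-2u(x,t),\qquad Iu(z)=I(\d u(z),z).
\]

Solutions in $Q_1$ are continuous in $Q_1$ and have finite norm
\[
\|u\|_*=\sup_{Q_1}|u|+\sup_{-1<t\le0}\int\frac{|u(y,t)|}{1+|y|^{n+\s}}\,dy.
\]
The inequality $u_t-Iu\le f$ means the following. If a smooth $\varphi$ touches $u$ from above at $z$ within some $Q_r(z)$, then $\d u(z)\in X$ and $\varphi_t(z)-Iu(z)\le f(z)$. This is equivalent to the usual definition, see \cite[Lemma 3.3]{CS1}. Supersolutions are defined symmetrically. If we multiply $u$ by a cutoff function, then well inside the region where the cutoff equals one the right hand side changes by at most $C\|u\|_*$.

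\subsection{Scaling}

Let $A>0$ and let $\ell(x)$ be affine. If $u$ solves \eqref{eq}, then $A^{-1}(u-\ell)(x_0+rx,t_0+r^\s t)$ solves an equation with right hand side bounded by $r^\s A^{-1}\sup|f|$ and with operator
\[
\tilde I(\phi,(x,t))=r^\s A^{-1}I\big(A\phi(\cdot/r),(x_0+rx,t_0+r^\s t)\big).
\]
We call $\tilde I$ a rescaling of $I$. It has the same ellipticity constant.

\subsection{Closeness in the mean}

For $E\subset\R^{n+1}$ and $0<d\le n+\s$ let
\[
\cH^d(E)=\inf\Big\{\sum_i r_i^d:\ E\subset\bigcup_iD_{r_i}(z_i)\Big\}.
\]
For subsets of $\R^n$ and $0<s\le n$ we define $H^s$ in the same way with Euclidean balls. Comparing volumes gives $\cH^d(D_r)=r^d$ and $H^s(B_r)=r^s$. For $E\subset B_r$,
\begin{align}\label{product}
\cH^{s+\s}\big(E\times(-r^\s,r^\s)\big)\le Cr^\s H^s(E).
\end{align}

A \emph{frozen operator} is an operator $J(\phi,t)$ that is independent of $x$ and continuous in $t$. Its modulus of continuity will play no role. We set
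\begin{align*}
[\phi]_r&=r^{2-\s}\sup_{|y|\le r}\frac{|\phi(y)|}{|y|^2}+\int_{|y|>r}\frac{|\phi(y)|}{|y|^{n+\s}}\,dy,\\
\|I(z)-J\|_r&=\sup_{0<[\phi]_r<\8}\frac{|I(\phi,z)-J(\phi,t)|}{[\phi]_r}.
\end{align*}
This is the distance of \cite{CS2,CD2} at scale $r$, written so that it is invariant under all rescalings. For operators like \eqref{model} the two are comparable. Since $\|\phi\|\le C[\phi]_r$, it is always bounded by a universal constant.

\begin{definition}
$I$ is \emph{$(\eta,d)$-close} to $J$ in $Q_r(z_0)$ if
\[
\cH^d\big(\{z\in Q_r(z_0):\ \|I(z)-J\|_r>\eta\}\big)\le\eta r^d.
\]
\end{definition}

For $\eta<1$ this implies the same property for all larger $d$. In \cite{CD2} the exceptional set is empty and $J$ is the same for all cylinders. Mean oscillation with respect to Hausdorff contents is studied in \cite{ChS}.

\subsection{Previous results}

\begin{theorem}[H\"older estimate, \cite{CD1}]\label{KS}
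If $u_t-\cM^+u\le N$ and $u_t-\cM^-u\ge-N$ in $Q_1$, then $\|u\|_{C^{\a_0}(Q_{1/2})}\le C(\|u\|_*+N)$, with $\a_0>0$ and $C$ universal.
\end{theorem}

\begin{theorem}[Dirichlet problem, {\cite[Sections 2 and 3]{CD2}}]\label{Dir}
Let $J$ be frozen and let $g$ be bounded and uniformly continuous in $\R^n\times[-1,0]$. There is a solution of $h_t=Jh$ in $Q_1$ with $h=g$ outside $Q_1$. It satisfies $|h|\le\sup|g|$, and it has a modulus of continuity determined by that of $g$, by $\sup|g|$ and by universal constants.
\end{theorem}

A family $\cJ$ of frozen operators \emph{has $C^{1,\bar\a}$ estimates} if it is closed under rescalings and there is $C_0$ such that all solutions of $h_t=Jh$ in $Q_1$, $J\in\cJ$, satisfy
\[
\|h(\cdot,t)\|_{C^{1,\bar\a}(B_{1/2})}\le C_0\|h\|_*\quad\text{for }-1/2<t\le0.
\]

\begin{theorem}[Frozen operators]\label{frozen}
The following families have $C^{1,\bar\a}$ estimates.
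\begin{enumerate}
\item[(i)] All operators independent of $(x,t)$, for a universal $\bar\a>0$ \cite{Se}.
\item[(ii)] All frozen operators that are elliptic with respect to the class $\cL_1$ of smooth kernels, for a universal $\bar\a>0$ \cite{CD1}.
\item[(iii)] All linear operators independent of $(x,t)$, for every $\bar\a<\s-1$ \cite{DZ}.
\end{enumerate}
\end{theorem}

An estimate in space gives one in space-time. Let $h$ be as above, $0<\a'<\min(\bar\a,\s_0-1)$ and $\l\le1/4$. Then there is an affine $\ell(x)$ with
\begin{align}\label{flat}
|h-\ell|\le C\|h\|_*\l^{1+\a'}\quad\text{in }Q_\l.
\end{align}
Indeed, take $\|h\|_*=1$, cut $h$ off outside $B_{3/4}$, and let $\ell$ be the tangent plane of $h(\cdot,-\l^\s)$ at the origin. With $\b=1+\a'$ we have $|h-\ell|\le C|x|^\b$ if $t=-\l^\s$ or $|x|\ge1/2$. Also $\cM^+(\l^2+|x|^2)^{\b/2}\le C\l^{\b-\s}$. By comparison, $|h-\ell|\le C(\l^2+|x|^2)^{\b/2}+C\l^{\b-\s}(t+\l^\s)$ for $t\ge-\l^\s$, which gives \eqref{flat}.

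\begin{theorem}[Linear equations]\label{lin}
Let $L(\phi,z)=\int\phi(y)a(z,y)\,d\nu$, where $a$ is even in $y$ and $\L^{-1}\le a\le\L$.
\begin{enumerate}
\item[(i)] \cite[Section 2]{CZ} If $a=a(y)$, the heat kernel of $L$ satisfies $p(z)\le C|z|^{-n}$ and $\|\d p(z)\|\le C|z|^{-n-\s}$ for $t>0$, with $C=C(n,\s,\L)$.
\item[(ii)] \cite{MP} If $a$ is H\"older continuous in $z\in\R^{n+1}$, uniformly in $y$, and $f$ is bounded and H\"older continuous, then $v_t-Lv=f$ with zero initial data has a classical solution, bounded on bounded time intervals.
\end{enumerate}
\end{theorem}

\begin{theorem}[Stationary solutions, \cite{M}]\label{Perron}
Let $I$ be as in \eqref{model}, with kernels independent of $t$ and uniformly Lipschitz in $x$. For every bounded continuous $g$ there is a continuous solution of $Iu=0$ in $B_1$ with $u=g$ outside $B_1$.
\end{theorem}

\section{Maximum principle}\label{SMP}

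In this section and the next, $\cP$ is either $\cM^+$ or a linear operator.

\begin{definition}
A function $\theta\ge0$ is \emph{$\e$-negligible} for $\cP$ in $Q_r(z_0)$ if the following holds. Let $w$ be bounded and continuous in $\R^n\times[t_0-r^\s,t_0]$, with $w\le0$ outside $Q_r(z_0)$ and $w_t-\cP w\le\theta$ in $\{w>0\}$. Then $w\le\e r^\s$.
\end{definition}

This notion is scale invariant. If $\theta$ is $\e$-negligible and $A,\eta>0$, then $A\theta+\eta$ is $(A\e+\eta)$-negligible, as one sees by subtracting an affine function of $t$.

\subsection{Non linear operators}

\begin{lemma}\label{ABP}
For every $E\subset Q_1$, the function $\one_E$ is $C\cH^{d_*}(E)^{1/(n+1)}$-negligible for $\cM^+$ in $Q_1$, with $C$ universal.
\end{lemma}

\begin{proof}
Let $w$ be as in the definition, with $m=\sup w>0$. Comparison with functions of $t$ gives $m\le1$. Consider the planes $\ell(x)=p\cdot x+q$ with $|p|<m/8$ and $3m/8<q<7m/8$. They form a set of measure $cm^{n+1}$ in the variables $(p,q)$. Each is positive in $\bar B_3$ and less than $m$ in $B_1$.

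Suppose that $w(\cdot,t)-\ell$ attains its maximum over $\bar B_3$ at a point $x$ with $w(x,t)>0$. Then $\d w(x,t;y)\le0$ for $|y|\le2$. For $|y|>2$ both points $x\pm y$ lie outside $B_1$, so $\d w(x,t;y)<0$. Hence
\begin{align}\label{contact}
\cM^+w(x,t)=-\L^{-1}\|\d w(x,t)\|<0.
\end{align}

Let $t_\ell$ be the first time at which $\max_{\bar B_3}(w-\ell)=0$, and choose a contact point $z_\ell=(x_\ell,t_\ell)$. Using $\ell$ as a test function, \eqref{contact} gives
\[
z_\ell\in E,\qquad\|\d w(z_\ell)\|\le\L.
\]
We also have
\begin{align}\label{forward}
w(x,t)\le\ell(x)+(t-t_\ell)^+\quad\text{in }\bar B_3\times[-1,0].
\end{align}
Otherwise $w-\ell-(1+\e)(t-t_\ell)$ would have a positive maximum over $\bar B_3\times[t_\ell,0]$ for some $\e>0$, and \eqref{contact} would give $1+\e\le1$.

It suffices to show that, for any ball $D$ of radius $r$, the planes with $z_\ell\in D$ have outer measure at most $Cr^{d_*}$. As $m\le1$, we may assume $r\le1/5$. Put $r_-=2^{-1/(2-\s)}r$. By Fubini's theorem,
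\[
\int_{r_-}^r\r^{-n-\s}\int_{B_{10\r}}|\d w(z_\ell;y)|\,dy\,\frac{d\r}{\r}\le\frac{C}{2-\s}\le C\int_{r_-}^r\frac{d\r}\r.
\]
At time $t_\ell$ and for $|y|\le2$ we have $|\d w(z_\ell;y)|=(\ell-w)(x_\ell+y)+(\ell-w)(x_\ell-y)$, with both terms nonnegative. So there is $\r=\r_\ell\in[r_-,r]$ with
\[
\int_{B_{10\r}(x_\ell)}|\ell-w(\cdot,t_\ell)|\le C\r^{n+\s}.
\]
Let $\ell'$ be another plane, with $|z_{\ell'}-z_\ell|\le5\r$. Applying \eqref{forward} to $\ell'$ at time $t_\ell$, and to $\ell$ at the point $z_{\ell'}$, we get
\[
\int_{B_{5\r}(x_{\ell'})}(\ell-\ell')^+\le C\r^{n+\s},\qquad(\ell-\ell')(x_{\ell'})\ge-C\r^\s.
\]
An affine function has the mean value property, so the first bound also holds for $|\ell-\ell'|$. Therefore $|(\ell-\ell')(x_\ell)|\le C\r^\s$ and $|p-p'|\le C\r^{\s-1}$. These planes $\ell'$ lie in a set of measure at most
\[
C\r^{d_*}=C\r^{n+\s}\r^{-n(2-\s)}\le C\r^{n+\s}r^{-n(2-\s)}.
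\]
By Vitali's lemma we can select disjoint balls $D_{\r_\ell}(z_\ell)$ whose fivefold dilates cover all the contact points in $D$. They lie in a ball of radius $2r$, so $\sum\r_\ell^{n+\s}\le Cr^{n+\s}$. Summing gives the bound $Cr^{d_*}$.
\end{proof}

\subsection{Linear operators}

Let $L$ be as in Theorem \ref{lin}(ii). We assume that for each ball $D\subset\R^{n+1}$ of radius $r\le1$ there is an even function $a_D(y)\in[\L^{-1},\L]$ such that
\begin{align}\label{bmo}
\cH^d\big(\{z\in D:\theta_D(z)>\eta\}\big)\le\eta r^d,\qquad\theta_D(z):=\sup_y|a(z,y)-a_D(y)|.
\end{align}

\begin{lemma}\label{ABPlin}
Let $d<n+\s$. There are $\eta_0$ and $C$, depending only on $n,\s,\L,d$, with the following property. If \eqref{bmo} holds with $\eta\le\eta_0$, then $\theta_{D_{2r}(z_0)}$ is $C\eta^{1/(n+1)}$-negligible for $L$ in $Q_r(z_0)$, for all $z_0$ and all $r\le1/2$.
\end{lemma}

\begin{proof}
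We may assume $d>\s$. For $f$ H\"older continuous, vanishing in the far past and tending to zero as $|x|\to\8$, let $\cG f$ be the solution of $v_t-Lv=f$ that vanishes in the far past. By the maximum principle $\cG f(z)=\int f\,dG_z$, where $G_z$ is a nonnegative measure supported in the past of $z$ and
\begin{align}\label{mass}
G_z\big(\R^n\times(t_1,t_2)\big)\le t_2-t_1.
\end{align}
For $R\le1$ define
\[
\e(R)=\sup\Big\{r^{-\s}\int_D\theta_D\,dG_z:\ z\in\R^{n+1},\ D\text{ a ball of radius }r\le R\Big\}.
\]
We will prove $\e(1)\le C\eta^{1/(n+1)}$. The lemma then follows by comparing $w$ with $\cG(\zeta\theta_D)$, where $D=D_{2r}(z_0)$ and $\zeta$ is a cutoff supported in $D$ and equal to one in $Q_r(z_0)$.

Every ball $D$ contains a point where $\theta_D\le\eta$. By the continuity of $a$, we get $\e(R)\le4\eta$ for very small $R$. It is therefore enough to find $\e_0>0$, depending only on $n,\s,\L,d$, such that for $\eta\le\e_0$
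\begin{align}\label{induct}
\e(R)\le\e_0\quad\Longrightarrow\quad\e(\min(2R,1))\le C\eta^{1/(n+1)}.
\end{align}
Assume $\e(R)\le\e_0$.

\emph{Step 1.} Let $D$ have radius $r\le R$, and let $2D$ be the concentric ball of radius $2r$. Then
\begin{align}\label{dom}
\int_D\theta_D\,dG_z\le C\e_0\,G_z(2D)\quad\text{for all }z.
\end{align}
To see this, take a smooth bump $\xi\ge0$ supported in $2D$ and equal to $r^\s$ on $\bar D$. Then $f'=(\xi_t-L\xi)^+\le C\one_{2D}$ and $\cG f'\ge\xi$. If $0\le f\le\theta_D\one_D$ is H\"older continuous, then $\cG f\le\e_0r^\s\le\e_0\cG f'$ on $\bar D$. Outside $\bar D$ the function $\cG f-\e_0\cG f'$ is a subsolution, so it is nonpositive everywhere. Now let $f$ increase to $\theta_D\one_D$.

\emph{Step 2.} We claim that
\begin{align}\label{frostman}
G_z(D_r(z_0))\le Cr^d|z-z_0|^{\s-d}\quad\text{if }r\le|z-z_0|/8\le R.
\end{align}
Rescale so that $z_0=0$ and $|z|=8$. Let $D^k=D_{2^{-k}}(0)$ and $m_k=2^{kd}G_z(D^k)$. By \eqref{mass}, $m_{-1}\le C$, and we must bound $m_k$ for $k\ge0$. Write $a_k$, $\theta_k$ for $a_{D^k}$, $\theta_{D^k}$, and let $L_k$ be the operator with kernel $a_k$. For small $\eta$ the exceptional sets of $D^j$ and $D^{j+1}$ do not cover $D^{j+1}$. Hence $|a_j-a_{j+1}|\le2\eta$, and
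\[
\theta_k\le\theta_j+2\eta(k-j)\quad\text{for }0\le j\le k.
\]

Let $F_k$ be dilates of a fixed smooth function, with $\one_{D^k}\le F_k\le\one_{D^{k-1}}$. Let $\Gamma_k$ solve $(\partial_t-L_k)\Gamma_k=F_k$ and vanish in the far past. We use Theorem \ref{lin}(i) outside $D^{k-2}$, and the smoothness of $F_k$ inside, to get
\[
\Gamma_k(z)\le C2^{-k(n+\s)},\qquad\|\d\Gamma_k(z')\|\le C(1+2^k|z'|)^{-n-\s}\quad\text{for all }z'.
\]
Since $\Gamma_k=\cG\big(F_k+(L_k-L)\Gamma_k\big)$,
\[
G_z(D^k)\le\Gamma_k(z)+\int\theta_k\,\|\d\Gamma_k\|\,dG_z.
\]
Only a bounded time interval contributes to the integral. So by \eqref{mass} the part outside $D^0$ is at most $C2^{-k(n+\s)}$. We split $D^0$ into $D^k$ and the rings $D^j\sm D^{j+1}$ with $j<k$, and apply \eqref{dom} to each $D^j$. This yields
\[
m_k\le C+C(\e_0+\eta)\sum_{j=0}^k(1+k-j)\,2^{-(k-j)(n+\s-d)}\,m_{j-1}.
\]
The coefficients are summable because $d<n+\s$. If $\e_0$ is small, induction on $k$ gives $m_k\le C$, and \eqref{frostman} follows.

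\emph{Step 3.} Let $D$ have radius $r\le\min(2R,1)$, and put $\l=(2\eta)^{1/d}$. Cover $D\cap\{\theta_D>\eta\}$ by balls $D_{r_i}(z_i)$ that meet $D$ and satisfy $\sum r_i^d\le(\l r)^d$. Fix $z\in\bar D$. The balls with $|z-z_i|<8\l r$ lie in $D_{9\l r}(z)$, whose measure is at most $C(\l r)^\s$ by \eqref{mass}. The others satisfy $r_i\le|z-z_i|/8\le R$, so by \eqref{frostman} their total measure is at most
\[
C(\l r)^{\s-d}\sum_ir_i^d\le C(\l r)^\s.
\]
Hence $\int_D\theta_D\,dG_z\le C(\eta+\eta^{\s/d})r^\s$ for $z\in\bar D$. By the maximum principle, as in Step 1, this holds for all $z$. Since $\s/d\ge1/(n+1)$, we have proved \eqref{induct}.
\end{proof}

\section{Stability}\label{SS}

Let $I^{(1)}$ and $I^{(2)}$ be operators. We take either $\cP=\cM^+$, or $\cP=I^{(1)}=I^{(2)}$ linear. In both cases
\begin{align}\label{dominate}
I^{(j)}(\psi+\chi,z)\le I^{(j)}(\psi,z)+\cP(\chi,z).
\end{align}
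We say that a frozen operator $J$ is an \emph{$\eta$-approximation} in $Q_r(z_0)$ if $\|I^{(j)}(z)-J\|_r\le\theta(z)$ there for $j=1,2$, where $\theta$ is $\eta$-negligible for $\cP$ in $Q_r(z_0)$.

\begin{lemma}[Stability]\label{stab}
Let $0<\a<\s_0-1$, $C_1>0$ and $\e\in(0,1)$. There are $R\ge4$ and $\eta_1>0$, depending only on these numbers and on universal constants, with the following property. Let $v$ be continuous in $\R^n\times[-2,0]$, with $|v|\le C_1(1+|x|)^{1+\a}$ and
\[
v_t-I^{(1)}v\le\eta_1,\qquad v_t-I^{(2)}v\ge-\eta_1\quad\text{in }B_{2R}\times(-2,0].
\]
Let $J$ be an $\eta_1$-approximation in $Q_1$. Then there is a solution of $h_t=Jh$ in $Q_1$ with $|v-h|\le\e$ in $Q_1$ and $\|h\|_*\le C$, where $C$ does not depend on $\e$.
\end{lemma}

\begin{proof}
Put $\e_1=\e/5$. Let $g=\zeta v$, where the cutoff $\zeta(x)$ equals one in $B_R$ and is supported in $B_{3R/2}$. In $Q_1$ the function $g$ satisfies the two inequalities with $\eta_1+CR^{1+\a-\s_0}$ in place of $\eta_1$. We fix $R$ and restrict $\eta_1$ so that this is at most $\e_1$. Let $h$ be given by Theorem \ref{Dir}. By Theorems \ref{KS} and \ref{Dir}, $g$ and $h$ have bounds and moduli of continuity in $\R^n\times[-1,0]$ that depend only on the constants fixed so far.

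For $\k'\ge\k\ge\sup|h|$ let
\[
h_\k(x,t)=\min_{x'\in\R^n,\ t'\in[-1,0]}\big\{h(x',t')+\k|x-x'|^2+\k'(t-t')^2\big\},
\]
and let $w=g-h_\k-2\e_1$. Using the moduli of continuity, we fix $\k$ so large that $w(z)\le0$ whenever $z$ or a minimizer $z'=(x',t')$ lies outside $Q_1$.

Suppose that $\varphi$ touches $w$ from above at a point $z$ with $w(z)>0$, and let $z'$ be a minimizer. The expression in braces, with $z'$ fixed, touches $h_\k$ from above at $z$. Adding it to $\varphi$ gives a test function for $g$. With $z$ fixed instead, the minimality gives a paraboloid that touches $h$ from below at $z'$. So $\phi=\d g(z)$ and $\psi=\d h(z')$ belong to $X$, and
\[
\varphi_t(z)+2\k'(t-t')\le I^{(1)}(\phi,z)+\e_1,\qquad2\k'(t-t')\ge J(\psi,t').
\]
Moreover $\psi\ge-2\k|y|^2$. Taking $(x'\pm y,t')$ and $z'$ as competitors at the points $(x\pm y,t)$, we get
\[
\d h_\k(z)\le\tilde\psi:=\min(\psi,2\k|y|^2),\qquad[\tilde\psi]_1\le C\k.
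\]
Thus $\chi=\d w(z)$ satisfies $\chi\ge\phi-\tilde\psi$. As $w$ is touched from above, $\chi\in X$. By \eqref{dominate},
\[
I^{(1)}(\phi,z)\le I^{(1)}(\tilde\psi,z)+\cP(\chi,z)\le J(\tilde\psi,t)+C\k\theta(z)+\cP(\chi,z).
\]
The possible functions $\tilde\psi$ are equicontinuous and bounded by $C\k\min(|y|^2,1)$, so they lie in a compact subset of $X$ that does not depend on $\k'$. Since $|t-t'|\to0$ uniformly as $\k'\to\8$, for large $\k'$ we have
\[
J(\tilde\psi,t)\le J(\tilde\psi,t')+\e_1\le J(\psi,t')+\e_1.
\]
Altogether, $w_t-\cP w\le C\k\theta+2\e_1$ in $\{w>0\}$. Hence $w\le C\k\eta_1+2\e_1$. Since $h_\k\le h$, we get $g-h\le\e$ once $C\k\eta_1\le\e_1$.

The same argument applies to $-g$ and $-h$, because $\phi\mapsto-I^{(2)}(-\phi,z)$ also satisfies \eqref{dominate}. So $|g-h|\le\e$. This also bounds $\|h\|_*$ by $\|v\|_*+C$.
\end{proof}

\section{$C^{1,\a}$ Estimates}\label{SC}

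We use the norm
\[
\|u\|_{C^{1,\a}(Q)}=\sup_Q|u|+\|\nabla u\|_{C^\a(Q)}+\sup_{(x,t),(x,s)\in Q}\frac{|u(x,t)-u(x,s)|}{|t-s|^{(1+\a)/\s}}.
\]

\begin{theorem}\label{main}
Let $1<\s_0\le\s<2$ and $d_*=\s+n(\s-1)$. Let $\cJ$ have $C^{1,\bar\a}$ estimates with constant $C_0$, and let $0<\a<\min(\bar\a,\s_0-1)$. There is $\eta>0$, depending only on $n,\L,\s_0,\a,\bar\a,C_0$, such that the following holds.

Let $r_0\in(0,1/4]$. Assume that for every $z_0\in Q_{1/2}$ and $r\le r_0$ there is $J\in\cJ$ to which both $I^{(1)}$ and $I^{(2)}$ are $(\eta,d_*)$-close in $Q_r(z_0)$. If
\[
u_t-I^{(1)}u\le f_1,\qquad u_t-I^{(2)}u\ge f_2\quad\text{in }Q_1,
\]
then
\[
\|u\|_{C^{1,\a}(Q_{1/2})}\le C\big(\|u\|_*+\sup|f_1|+\sup|f_2|\big),
\]
where $C$ depends on the same quantities as $\eta$ and on $r_0$.
\end{theorem}

\begin{theorem}\label{mainlin}
Let $\s\in(1,2)$, $d<n+\s$ and $0<\a<\s-1$. There are $\eta$ and $C$, depending only on $n,\s,\L,d,\a$, such that the following holds. Let $L$ be a linear operator as in Theorem \ref{lin}(ii) that satisfies \eqref{bmo}. Then every solution of $u_t-Lu=f$ in $Q_1$ satisfies
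\[
\|u\|_{C^{1,\a}(Q_{1/2})}\le C\big(\|u\|_*+\sup|f|\big).
\]
\end{theorem}

The second theorem is an a priori estimate: the kernel is assumed to be H\"older continuous, but its H\"older norm does not enter.

\begin{proof}[Proof of Theorems \ref{main} and \ref{mainlin}]
In both cases, each $Q_r(z_0)$ with $z_0\in Q_{1/2}$ and $r\le r_0$ has a $C\eta^{1/(n+1)}$-approximation in $\cJ$. For Theorem \ref{main} we use Lemma \ref{ABP} with $\theta=\eta+C\one_E$, where $E$ is the union of the two exceptional sets. For Theorem \ref{mainlin} we use Lemma \ref{ABPlin}, with $r_0=1/4$ and the family in Theorem \ref{frozen}(iii). Nothing else will be used.

The constants $\l$ and $\e$ are chosen below. They determine $R$ and $\eta_1$ by Lemma \ref{stab}, and we take $\eta$ with $C\eta^{1/(n+1)}\le\eta_1$. Fix $z_0\in Q_{1/2}$. We cut $u$ off, rescale around $z_0$ and divide by a large multiple of the right hand side of the estimate. In this way we may assume the following:
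\begin{itemize}
\item $z_0=0$, and $u$ is continuous in $\R^n\times(-\8,0]$ with $|u|\le\l^{1+\a}$;
\item the inequalities hold in $B_{2R}\times(-2,0]$ with right hand sides $\pm\eta_1$;
\item every $Q_r$ with $r\le1$ has an $\eta_1$-approximation in $\cJ$.
\end{itemize}

Let $\Theta(r)=\min_\ell\sup_{Q_r}|u-\ell|$, the minimum being over affine functions of $x$, and let $\ell_r$ be a minimizer. We claim that
\begin{align}\label{decay}
\Theta(r)\le r^{1+\a}\quad\text{for all }r>0.
\end{align}
This is clear for $r\ge\l$. It suffices to show that if $r\le1$ and \eqref{decay} holds for all radii $\r\ge r$, then it holds for $\l r$.

For such $\r$ we have $|\ell_{2\r}-\ell_\r|\le C\r^\a(\r+|x|)$. Summing over dyadic radii, we find that
\[
v(x,t)=r^{-1-\a}(u-\ell_r)(rx,r^\s t)
\]
satisfies $|v|\le C_1(1+|x|)^{1+\a}$ for $-2\le t\le0$, with $C_1=C_1(\a)$. The right hand sides for $v$ are multiplied by $r^{\s-1-\a}\le1$. So Lemma \ref{stab} applies. Fix $\a'$ with $\a<\a'<\min(\bar\a,\s_0-1)$. By \eqref{flat},
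\[
\Theta(\l r)\le r^{1+\a}\big(\e+C\l^{1+\a'}\big),
\]
with $C$ independent of $\e$ and $\l$. We choose $\l\le1/4$ with $C\l^{\a'-\a}\le1/2$, and then $\e=\l^{1+\a}/2$. This proves \eqref{decay}.

Since \eqref{decay} holds at every point of $Q_{1/2}$, the estimate follows from the Campanato characterization of $C^{1,\a}$; see for instance \cite[Section 4]{Se}.
\end{proof}

\begin{remark}
The proof of Theorem \ref{main} is pointwise. If the hypothesis holds at a single point $z_0$, then $u$ is $C^{1,\a}$ at $z_0$.
\end{remark}

\subsection{Applications}

Theorem \ref{main} allows coefficients in a critical Sobolev space. An example is $g(x)=\sin\log\log(4/|x|)$, whose oscillation equals $2$ in every neighborhood of the origin. Below, $g(x)$ is the limit of the averages $g_{B_\r(x)}$ wherever this limit exists, and it is arbitrary elsewhere.

\begin{corollary}
Let $n\ge2$ and $g\in W^{1,n}(B_1;\R^m)$. Let $I$ be independent of $t$ and satisfy
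\[
|I(\phi,x)-I(\phi,x')|\le|g(x)-g(x')|\,\|\phi\|.
\]
Then the solutions of \eqref{eq} satisfy $\|u\|_{C^{1,\a}(Q_{1/2})}\le C(\|u\|_*+\sup|f|)$. The exponent $\a>0$ is universal, and $C$ depends on $g$ only through the modulus of absolute continuity of $\int|\nabla g|^n$.
\end{corollary}

\begin{proof}
Let $s=n(\s-1)$, $B=B_r(x_0)$ and $e=\int_{2B}|\nabla g|^n$. Call $x\in B$ good if
\[
\int_{B_\r(x)}|\nabla g|^n\le\frac e\eta\Big(\frac\r r\Big)^s\quad\text{for all }\r\le r.
\]
By Vitali's lemma the other points form a set with $H^s\le5^s\eta r^s$. At a good point, the Poincar\'e inequality on dyadic balls gives $|g(x)-g_{2B}|\le C(e/\eta)^{1/n}$. This is at most $\eta$ if $r$ is small. Freeze $I$ at any good point. By \eqref{product}, $I$ is $(C\eta,d_*)$-close to the resulting operator. Now apply Theorems \ref{frozen}(i) and \ref{main}.
\end{proof}

\section{Counterexamples}\label{SX}

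\begin{theorem}\label{counter}
Let $n\ge1$, $\s\in(1,2)$, $d_*<d\le n+\s$ and $\b\in(0,1]$. There is $\L$ with the following property. For all $\eta,N_0>0$ there is an operator $I$ of the form \eqref{model}, with kernels independent of $t$ and Lipschitz in $x$, such that:
\begin{enumerate}
\item[(i)] in every cylinder, $I$ is $(\eta,d)$-close to an operator independent of $(x,t)$;
\item[(ii)] some continuous $u=u(x)$ with $|u|\le1$ in $\R^n$ satisfies $Iu=0$ in $B_1$ and $[u]_{C^\b(B_{1/2})}\ge N_0$.
\end{enumerate}
If $d=n+\s$, then $I$ can be taken to be linear and to satisfy \eqref{bmo}.
\end{theorem}

For $\b=1$ the seminorm in (ii) is the Lipschitz constant. In the linear case, take sequences $\eta\to0$ and $N_0\to\8$. Each kernel is Lipschitz in $x$, and the mean oscillations tend to zero uniformly over all balls. So the whole sequence has a common VMO modulus, and no estimate holds in terms of such a modulus.

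The idea is to start from a steep function that solves a linear equation whose kernel has large oscillation. We keep that kernel only on a very small set. Elsewhere, small and rapidly oscillating correctors make up for the difference. Throughout this section $s=d-\s\in(n(\s-1),n]$, and constants may depend on $n,\s,s,\b$.

\subsection{Correctors}

\begin{lemma}\label{seed}
There are $c,C>0$ and smooth $\Z^n$-periodic functions $V_N$ such that $\|\d V_N(x)\|\le C$ for all $x$ and, as $N\to\8$,
\begin{enumerate}
\item[(i)] $\|V_N\|_{C^1}\to0$;
\item[(ii)] $\int\d V_N(\cdot\,;y)\,d\nu(y)\to0$ in $L^2(B_1)$;
\item[(iii)] $H^s\big(\{x\in\bar B_1:\ \|(\d V_N(x))^+\|<c\}\big)\to0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $\gamma>0$ with $n(\s-1+3\gamma)<s$. Let $M$ be a large integer and $\r=M^{\s-2+\gamma}$, so that $\r$ is small and $\r M$ is large. Write $\langle\xi\rangle=\dist(\xi,\Z)$. There is a smooth $1$-periodic function $v$ on $\R$ with
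\[
v''(\xi)\ge\frac1{\langle\xi\rangle}\ \text{ if }\langle\xi\rangle\ge\r,\qquad|v''|\le\frac{C\log M}\r,\qquad|v|\le C\log M,
\]
where $C$ is independent of $M$. To construct it, take a smooth periodic function between $1/\max(\langle\xi\rangle,\r)$ and twice that. Subtract a bump with the same integral supported in $\{\langle\xi\rangle<\r\}$, and take a periodic second primitive. Define
\[
V_N(x)=\frac1N\sum_{k=1}^NM^{-k\s}\sum_{i=1}^nv(M^kx_i).
\]
The bound on $\|\d V_N\|$ follows by scaling, and (i) holds because $\s>1$. The integral in (ii) equals $N^{-1}\sum_kq(M^kx)$, where $q$ is smooth and periodic with mean zero. The terms $k$ and $l$ have correlation $O(M^{-|k-l|})$ on the torus, which proves (ii).

Call $k$ \emph{active} at $x$ if $r:=\langle M^kx_i\rangle\ge2\r$ for some $i$. In that case consider the points $y=M^{-k}\xi$ with $r/4\le\xi_i\le r/2$ and $|\xi_j|\le c_M$ for $j\ne i$. We estimate the terms of $NM^{k\s}\d V_N(x;y)$.
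\begin{itemize}
\item The term with indices $k,i$ is at least $2\xi_i^2/(3r)\ge\xi_i/6$.
\item The terms with indices $l<k$ and $i$ add up to at most
\[
C\r^{-1}\log M\sum_{m\ge1}M^{m(\s-2)}\xi_i^2\le CM^{-\gamma}(\log M)\,\xi_i
\]
in absolute value.
\item The terms with $l>k$ add up to at most $CM^{-\s}\log M$. This is much smaller than $\xi_i\ge\r/2$, since $\s>1$.
\item The terms with $l\le k$ and $j\ne i$ add up to at most $Cc_M^2\r^{-1}\log M$.
\end{itemize}
We take $M$ large and then $c_M$ small, and obtain $NM^{k\s}\d V_N(x;y)\ge\r/24$. These points $y$ lie in the ring $\r M^{-k}/2\le|y|\le M^{-k}$, and the rings are disjoint. Hence
\[
\|(\d V_N(x))^+\|\ge\frac{c'}N\,\#\{k\le N:\ k\text{ is active at }x\},
\]
with $c'>0$ independent of $N$.

Let $E_N$ be the set of $x\in[0,1)^n$ with fewer than $\gamma N$ active indices. If $k$ is not active, the $(k+1)$-th digit in base $M$ of each $x_i$ takes one of at most $6\r M$ values. So the number of grid cubes of side $M^{-N-1}$ that meet $E_N$ is at most
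\[
2^NM^nM^{n\gamma N}(6\r M)^{nN}\le M^nM^{nN(\s-1+3\gamma)},
\]
for large $M$. By the choice of $\gamma$, $H^s(E_N)\to0$. This gives (iii) with $c=c'\gamma$.
\end{proof}

For $\tau>0$ let
\[
S_\tau W(x)=\int\d W(x;y)\,d\nu(y)+\tau\|(\d W(x))^+\|.
\]
With the constants of Lemma \ref{seed}, we call $\tau$ \emph{admissible} if $\tau\ge(C+1)/c$, or if $s=n$ and $\tau>0$ is arbitrary. For admissible $\tau$ there is $c_1>0$ such that
\begin{align}\label{gain}
S_\tau V_N\ge-C\text{ everywhere},\qquad H^s\big(\bar B_1\cap\{S_\tau V_N<c_1\}\big)\to0.
\end{align}
In the first case this follows from (iii). In the second it follows from (ii) and (iii). The next lemma makes the loss on the exceptional set arbitrarily small. For $s=n$ it is a form of the failure of the ABP estimate found in \cite{JX}.

\begin{lemma}\label{amplify}
Let $\tau$ be admissible and $A,\e>0$. There is $W\in C_c^\8(\R^n)$ with
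\[
|W|\le\e,\qquad S_\tau W\ge-\e\text{ in }\bar B_1,\qquad H^s\big(\bar B_1\cap\{S_\tau W\le A\}\big)\le\e.
\]
\end{lemma}

\begin{proof}
Let $W,Z\in C_c^\8$ with $Z\ge0$. Then, uniformly in $x$ as $N\to\8$,
\begin{align}\label{additive}
S_\tau(W+ZV_N)=S_\tau W+Z\,S_\tau V_N+o(1).
\end{align}
Indeed, $|\d(ZV_N)-Z\,\d V_N|\le C_Z\|V_N\|_{C^1}\min(|y|^2,1)$. We also use
\[
|(a+b)^+-a^+-b^+|\le\min(|a|,|b|)
\]
with $a=\d W$ and $b=Z\,\d V_N$. Here $|a|\le C_W\min(|y|^2,1)$ and $b\to0$ uniformly, so the integral of the minimum tends to zero.

Start with $W^0=0$. Suppose that $h_j=S_\tau W^j+\e$ is positive on $\bar B_1$. With $C$ from \eqref{gain}, choose $Z$ such that $h_j/(4C)\le Z\le h_j/(2C)$ on $\bar B_1$, and set $W^{j+1}=W^j+ZV_N$. For large $N$, \eqref{gain} and \eqref{additive} give $h_{j+1}>0$ on $\bar B_1$, and
\[
h_{j+1}\ge\Big(1+\frac{c_1}{8C}\Big)h_j
\]
outside a set of content at most $2^{-j-1}\e$. We may also assume $|ZV_N|\le2^{-j-1}\e$. After finitely many steps, $h_j>A+\e$ outside the union of these sets.
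\end{proof}

\subsection{A cutoff with small mean oscillation}

The next construction follows R. Coifman and R. Rochberg \cite{CR}. For a ball $B$ we now write $g_B=\inf_Bg$.

\begin{lemma}\label{cutoff}
Given $\eta,r_0\in(0,1)$ there is $\e>0$ with the following property. If $E\subset\R^n$ is compact and $H^s(E)<\e$, there is a Lipschitz function $g:\R^n\to[0,1]$, equal to one on $E$, such that for every ball $B$ of radius $r$
\[
H^s\big(B\cap\{g>g_B+\eta\}\big)\le\eta r^s,\qquad\text{and}\qquad g_B=0\ \text{ if }r\ge r_0.
\]
\end{lemma}

\begin{proof}
Cover $E$ by finitely many balls $B_{r_i}(x_i)$ with $\sum r_i^s<\e$. Let $\mu$ be the measure with mass $r_i^s$ at $x_i$, and let
\[
m_\mu(x)=\sup_{\r>0}\r^{-s}\mu(\bar B_\r(x)).
\]
Then $m_\mu\ge1$ on $E$. It is the maximum, over nonempty sets $F$ of atoms, of $\mu(F)/\max_{x_i\in F}|x-x_i|^s$. It follows that
\[
g=\big(1+\l\log\min(m_\mu,1)\big)^+
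\]
is Lipschitz for each $\l>0$. We take $T=15^s/\eta$ and $\l=\eta/\log T$.

For any finite measure $\mu'$, Vitali's lemma gives $H^s(\{m_{\mu'}>t\})\le5^s\mu'(\R^n)/t$. Let $m_B=\inf_Bm_\mu$. For $x\in B$ and $\r\ge r$ we have $\r^{-s}\mu(\bar B_\r(x))\le3^sm_B$, and also $\mu(2B)\le(3r)^sm_B$. So, with $\mu'$ the restriction of $\mu$ to $2B$,
\[
H^s\big(B\cap\{m_\mu>Tm_B\}\big)\le H^s\big(\{m_{\mu'}>Tm_B\}\big)\le\eta r^s.
\]
In the rest of $B$ we have $g\le g_B+\l\log T=g_B+\eta$. Finally, $H^s(\{g>0\})\le5^se^{1/\l}\e<r_0^s$ if $\e$ is small. Then $\{g>0\}$ contains no ball of radius $r_0$.
\end{proof}

\subsection{Proof of Theorem \ref{counter}}

We may assume $\eta<1$. It is enough to obtain (i) with $C\eta$ in place of $\eta$, and (ii) with $|u|\le C$.

\emph{Step 1: a steep profile.} Let $\gamma=\b/2$, and fix $K\ge4$ with $K^\gamma\ge8$. Let $\zeta:\R\to[0,1]$ be smooth, with $\zeta=0$ on $(-\8,1]$ and $\zeta=1$ on $[2,\8)$. For small $\r>0$ set
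\[
U(x)=\zeta\Big(\frac{x_1}\r\Big)\Big(1-\zeta\Big(\frac{x_1}{2e^{2\pi}K}\Big)\Big)\,x_1^\gamma\cos(\log x_1),
\]
with $U=0$ for $x_1\le0$. Then $|U|\le C$ and $U(0)=0$, while $U(x)=x_1^\gamma$ for some $x_1\in[2\r,2e^{2\pi}\r]$. So any $u$ with $|u-U|\le\r^\gamma/4$ has $[u]_{C^\b(B_{1/2})}\ge c\r^{-\gamma}$. We fix $\r$ so that this exceeds the required bound.

Let $x\in\bar B_1$ and $m=|x_1|+\r$. We have $|\d U(x;y)|\le C\min(m^{\gamma-2}|y|^2,|y|^\gamma)$, and hence $\|\d U(x)\|\le Cm^{\gamma-\s}$. If $\xi=x_1+y_1\in[Km,e^{2\pi}Km]$, then
\[
\d U(x;y)=\xi^\gamma\cos(\log\xi)-2U(x),\qquad|U(x)|\le m^\gamma.
\]
It follows that $\|(\d U(x))^\pm\|\ge cm^{\gamma-\s}$ for both signs. Therefore there is $\L_1$, independent of $\r$ and $x$, and an even function $b_x(y)\in[0,\L_1]$ with $\int(1+b_x)\,\d U(x)\,d\nu=0$.

Let $\e>0$ be much smaller than $\r^\gamma$. The map $x\mapsto\d U(x)$ is continuous into $X$. By a partition of unity we obtain $b(x,y)\in[0,\L_1]$, even in $y$ and uniformly Lipschitz in $x\in\R^n$, with
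\begin{align}\label{balance}
\Big|\int\big(1+b(x,y)\big)\,\d U(x;y)\,d\nu\Big|\le\e\quad\text{in }\bar B_1.
\end{align}
Choose $r_0<1$ so that $|b(x,y)-b(x',y)|\le\eta$ for $|x-x'|\le r_0$. Let $A=\sup_{\bar B_1}\|\d U\|$.

\emph{Step 2: the operator.} Fix an admissible $\tau$, independent of $\eta$ and $\r$. We choose, in this order, a radius $r_1<1$, a function $W_1$ from Lemma \ref{amplify}, a radius $r_2<r_1$, and a function $W_2$ from the same lemma. Taking the radii and the parameters in the lemma small enough, we arrange that $|W_i|\le\e$, that $S_\tau W_i\ge-\e$ in $\bar B_1$, and that in $\bar B_1$
\begin{align}\label{ranges}
\int_{|y|<r_1}|\d U|\,d\nu+\int_{|y|\notin(r_2,r_1)}|\d W_1|\,d\nu+\int_{|y|>r_2}|\d W_2|\,d\nu\le\e.
\end{align}
We also arrange that Lemma \ref{cutoff} applies to the compact set
\[
E=\bar B_1\cap\big(\{S_\tau W_1\le A\}\cup\{S_\tau W_2\le A\}\big).
\]
With $g$ from that lemma, define
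\begin{align}\label{theop}
\begin{split}
I(\phi,x)={}&\int\phi\,d\nu+g(x)\int_{|y|>r_1}b(x,y)\,\phi\,d\nu\\
&+\tau\int_{r_2<|y|<r_1}\phi^+\,d\nu-\tau\int_{|y|<r_2}\phi^-\,d\nu.
\end{split}
\end{align}
This has the form \eqref{model}, with $\L=1+\L_1+\tau$.

Given $B=B_r(x_0)$, let $J$ be obtained by replacing $g(x)b(x,y)$ with $g_B\,b(x_0,y)$. Either $r\le r_0$ or $g_B=0$. In both cases $|g(x)b(x,y)-g_B\,b(x_0,y)|\le C\eta$ at all points of $B$ where $g\le g_B+\eta$. Now (i) follows from Lemma \ref{cutoff} and \eqref{product}.

\emph{Step 3: the solution.} By \eqref{balance} and \eqref{ranges}, in $\bar B_1$ we have
\begin{align}\label{barriers}
\begin{split}
I(U+W_1)&\ge-(1-g)A+S_\tau W_1-C\e\ge-C\e,\\
I(U-W_2)&\le(1-g)A-S_\tau W_2+C\e\le C\e,
\end{split}
\end{align}
with $C$ independent of $\r$ and $\e$. For the last inequality in each line, note that $g=1$ on $E$ and $S_\tau W_i>A$ off $E$.

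By Theorem \ref{Perron} there is a solution of $Iu=0$ in $B_1$ with $u=U$ outside $B_1$. Let $w=u-U-W_1$, and suppose that $m=-\inf w>2\e$. The infimum is attained at some $x\in B_1$, where $u$ is touched from below by a smooth function. At that point $\d w\ge0$, and $\d w(x;y)\ge m$ for $|y|>2$. Thus
\[
0\ge Iu(x)\ge I(U+W_1)(x)+\cM^-w(x)\ge-C\e+cm.
\]
Hence $u\ge U-C\e$. In the same way $u\le U+C\e$. By Step 1 this proves (ii).

\emph{Step 4: the linear case.} Let $d=n+\s$. Then $s=n$, so we may take $\tau=\eta$. In \eqref{theop} replace $\phi^+$ by $k_1\phi$ and $-\phi^-$ by $k_2\phi$, where
\[
k_i(x,y)=\min\Big\{1,\frac{(\d W_i(x;y))^+}{\e|y|^2}\Big\}.
\]
The new operator is linear, its kernel is Lipschitz in $x$, and we can take $\L=2+\L_1$. Since $k_i\,\d W_i\ge(\d W_i)^+-\e|y|^2$, the inequalities \eqref{barriers} still hold, and so does Step 3. The terms $\tau k_i$ are at most $\eta$. So \eqref{bmo} holds with $C\eta$ in place of $\eta$ and with $a_D(y)=1+g_B\,b(x_0,y)\one_{\{|y|>r_1\}}$, where $B=B_r(x_0)$ is the spatial projection of $D$. \qed

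\end{document}
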